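\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Measures admitting $L^2$ extension]
{A characterization of the measures admitting\\ $L^2$ extension from a singular analytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the measures on a normal or Cohen--Macaulay analytic set in $\C^n$ for which the Ohsawa--Takegoshi $L^2$ extension theorem holds near a given point. On a normal set they are the measures that dominate a volume form with nonnegative Ricci curvature. We deduce that an arbitrary $d$-dimensional germ admits $L^2$ extension with a finite measure if and only if it is of klt type, and with a density in $L^d$ if and only if it is regular.
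\end{abstract}
\maketitle

\section{introduction}

By Cartan's Theorem B, holomorphic functions extend from any closed analytic subset of a Stein manifold. When the subset is smooth, the theorem of Ohsawa and Takegoshi provides an extension with an $L^2$ estimate whose constant does not depend on the weight. We shall use it in the following form. Here $|\eta|^2$ is the measure associated with a holomorphic form $\eta$ of top degree, normalized so that $|dz_1\wedge\dots\wedge dz_n|^2$ is the Lebesgue measure $d\lambda_n$. Throughout, $0\cdot\infty=0$.

\begin{thm}[\cite{OT}; see also \cite{Ma,De00}]\label{OT}
Let $Z$ be a Stein manifold and $\psi$ a plurisubharmonic function on $Z$. Let $g:Z\to\C^k$ be a bounded holomorphic map such that $dg=dg_1\wedge\dots\wedge dg_k$ has no zeros on $S=\{g=0\}$. For every holomorphic form $\eta$ of top degree on $S$ with $\int_S|\eta|^2e^{-\psi}<\infty$, there is a holomorphic form $G$ of top degree on $Z$ with $G=\eta\wedge dg$ along $S$ and
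$$\int_Z|G|^2e^{-\psi}\le C\int_S|\eta|^2e^{-\psi}.$$
The constant $C$ depends only on $k$ and on a bound for $|g|$.
\end{thm}

On a singular set one must first choose a measure. Let $A$ be a reduced analytic set through the origin $o$ of a domain $\Omega\subset\C^n$, with $1\le\dim_oA\le n-1$. Our statements concern the germ $(A,o)$, so $\Omega$ may be shrunk. By a \emph{measure on $A$} we mean a positive Borel measure $\rho$ such that $|s|^2\rho$ is locally finite for some $s\in\cO(\Omega)$ whose zero set is nowhere dense in $A$. This growth condition keeps the next definition from being vacuous.

\begin{defn}
Let $D\Subset\Omega$ be a domain. The \emph{$L^2$ extension theorem holds for $(D,A,\rho)$} with constant $C_0$ if, for every plurisubharmonic function $\varphi$ on $D$ and every $f\in\cO(A\cap D)$ making the right side below finite, there is $F\in\cO(D)$ with $F|_{A\cap D}=f$ and
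$$\int_D|F|^2e^{-2\varphi}d\lambda_n\le C_0\int_{A\cap D}|f|^2e^{-2\varphi}d\rho .$$
It \emph{holds for $(A,\rho)$ at $o$} if it holds for $(B_r(0),A,\rho)$ for some ball $B_r(0)\Subset\Omega$ and some constant.
\end{defn}

Following examples of Diederich--Mazzilli \cite{DM} and Ohsawa \cite{O05}, Guan and Li \cite{GL} proved that the theorem holds for the Euclidean volume $dV_A$ if and only if $o$ is a regular point. Positive results for singular sets use more singular measures, notably the Ohsawa measure of an auxiliary plurisubharmonic function with poles along $A$ \cite{O01,De16}. Kim \cite{Kim} determined when that measure is locally finite. Kim and Seo \cite[Theorem 1.8]{KS} showed that, for an irreducible hypersurface which is not klt, it cannot be replaced in Demailly's theorem by any locally finite measure. These results lead to the following problem.

\medskip
\noindent\textbf{Question.} For exactly which measures $\rho$ does the $L^2$ extension theorem hold for $(A,\rho)$ at $o$?
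\medskip

The answer involves two notions. A volume form $\nu$ on $A_\reg$ has \emph{nonnegative Ricci curvature} if in local coordinates $\nu=e^{-\phi}d\lambda$ with $\phi\not\equiv-\infty$ plurisubharmonic. If $A$ has pure dimension $d$, let $\omega_1,\dots,\omega_m$ be meromorphic $d$-forms generating the dualizing sheaf $\omega_A$ near $o$. The \emph{canonical measure} is
$$\mu_A=|\omega_1|^2+\dots+|\omega_m|^2 .$$
It is well defined up to a bounded factor, and it is a smooth positive volume form on $A_\reg$. For a hypersurface with reduced equation $h=0$ it is comparable to $|dh|^{-2}dV_A$.

\begin{thm}\label{main1}
Suppose that $A$ has pure dimension and satisfies Serre's condition $S_2$ near $o$; for instance, $A$ may be normal or Cohen--Macaulay. For a measure $\rho$ on $A$, the following are equivalent.
\begin{enumerate}
\item The $L^2$ extension theorem holds for $(A,\rho)$ at $o$.
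\item It holds for $(D,A,\rho)$, with one constant, for all pseudoconvex domains $D$ in some neighborhood of $o$.
\item Near $o$ there are a volume form $\nu$ on $A_\reg$ with nonnegative Ricci curvature and a constant $c>0$ such that $\rho\ge\nu\ge c\mu_A$.
\end{enumerate}
If $A$ is normal, the requirement $\nu\ge c\mu_A$ can be omitted from $(3)$. The implication $(1)\Rightarrow(3)$ holds without the condition $S_2$.
\end{thm}

Our second theorem needs no hypothesis on $A$. Recall that $(A,o)$ is \emph{of klt type} if it is normal and carries an effective $\mathbb Q$-divisor $E$ such that $K_A+E$ is $\mathbb Q$-Cartier and $(A,E)$ is klt (compare \cite{dFH}).

\begin{thm}\label{main2}
Let $A$ be any analytic set through $o$, and let $d=\dim_oA$.
\begin{enumerate}
\item[(a)] The $L^2$ extension theorem holds at $o$ for some locally finite measure if and only if $(A,o)$ is of klt type.
\item[(b)] It holds at $o$ for some locally finite measure $\rho$ with
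$$\liminf_{r\to0}\,r^{2-2d}\rho(A\cap B_r(0))=0$$
if and only if $o$ is a regular point. In particular, if it holds for a measure with density in $L^d_{\mathrm{loc}}(dV_A)$, then $o$ is a regular point.
\end{enumerate}
\end{thm}

Part (a) extends the result of Kim and Seo from hypersurfaces to all analytic sets and gives its converse. The characterization of Guan and Li is the case of density $1$ in (b). The exponents in (b) are sharp: on the cone $z_1^2+\dots+z_n^2=0$, $n\ge3$, the theorem holds for $|z|^{-2}dV_A$. This density lies in $L^\alpha_{\mathrm{loc}}$ for all $\alpha<d$, and the mass of $B_r(0)$ is a constant times $r^{2d-2}$.

The hypersurface case might suggest that $\mu_A$ itself always suffices. This is false.

\begin{cor}\label{cor}
If $A$ is normal, the $L^2$ extension theorem holds for $(A,\mu_A)$ at $o$ if and only if $\omega_A$ is invertible at $o$. For example, it fails on the cone over the twisted cubic.
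\end{cor}

\begin{rem}
The condition $S_2$ cannot be dropped from Theorem \ref{main1}; see Remark \ref{planes}. We do not describe all admissible measures on sets which are not $S_2$. Also, our proof of necessity uses that $C_0$ is independent of $\varphi$, whereas the argument of \cite{GL} for $dV_A$ uses only the finiteness of the integrals.
\end{rem}

Sufficiency is proved by extending from the diagonal of $A\times D$, a device familiar from the subadditivity theorem \cite{DEL}. For necessity we test the estimate on thin tubes that have high order contact with $A$ along an analytic disc, and then apply Poletsky's theorem. This is in the spirit of the converse $L^2$ theory of \cite{DNWZ}, where positivity of curvature is derived from estimates with sharp constants. Here the constant is arbitrary.

\section{proof of main results}

We write $\Delta_t$ for the disc of radius $t$ about $0$ in $\C$, and $\Delta=\Delta_1$. An \emph{analytic disc} is a holomorphic map defined near $\overline\Delta$. Besides Theorem \ref{OT}, we use the following three results.

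\begin{thm}[\cite{Po,Ro}]\label{Pol}
Let $u$ be an upper semicontinuous function on a complex manifold $X$. Put
$$\hat u(a)=\inf\Big\{\frac1{2\pi}\int_{\partial\Delta}u\circ\Gamma\,|d\zeta|\ :\ \Gamma\text{ an analytic disc in }X,\ \Gamma(0)=a\Big\}.$$
Then $\hat u\le u$, and on each component of $X$ the function $\hat u$ is plurisubharmonic or identically $-\infty$.
\end{thm}

\begin{thm}[\cite{Al}; see {\cite[Corollary 4.5.6]{St}}]\label{Wer}
If an analytic disc $\Gamma$ in $\C^n$ is an embedding on $\overline\Delta$, then $\Gamma(\overline\Delta)$ is polynomially convex.
\end{thm}

\begin{thm}[\cite{GZ}]\label{SOC}
Let $h$ be holomorphic and $\phi$ plurisubharmonic near a point of a complex manifold. If $|h|^2e^{-\phi}$ is integrable near the point, then so is $|h|^2e^{-(1+\eps)\phi}$ for small $\eps>0$.
\end{thm}

We next fix notation for a set $A$ of pure dimension $d$ near $o$. Put $k=n-d$. A linear change of coordinates affects only constants. By local parametrization \cite[Chapter II, \S4]{De} and a dilation, we may choose coordinates
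$$z=(z',z'')\in\C^d\times\C^k,\qquad z''=(y,v)\in\C\times\C^{k-1},$$
and polydiscs $P'\Subset P_1'$ about $0$ with the following properties.
\begin{itemize}
\item The set $P_1'\times\Delta^k$ lies in a prescribed neighborhood of $o$. On the part of $A$ inside it, $|z''|\le C|z'|$ and $z''\in\Delta_{1/20}^k$.
\item The projection $p$ of this part of $A$ to $P_1'$ is a branched covering with $q$ sheets.
\item Off the zero set $\Sigma$ of a nonzero holomorphic function on $P_1'$, the covering is unramified and $y$ separates the points of each fibre.
\end{itemize}
Set $P=P'\times\Delta^k$ and $X=(A\cap P)\setminus p^{-1}(\Sigma)$. Then $X$ is a Stein manifold, with the volume form $\lambda'=|dz'|^2$, where $dz'=dz_1\wedge\dots\wedge dz_d$.

Let $\Tr$ denote summation over the fibres of $p$. A meromorphic form $\theta\,dz'$ belongs to $\omega_A$ when $\Tr(H\theta)$ extends holomorphically across $\Sigma$ for all $H\in\cO_A$. In this way $p_*\omega_A$ is identified with the dual of $p_*\cO_A$; see \cite{Ba}. After shrinking, choose generators $\omega_j=\theta_jdz'$ of $p_*\omega_A$ over $P_1'$. Thus we may take
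$$\mu_A=M\lambda',\qquad M=|\theta_1|^2+\dots+|\theta_m|^2 .$$
Since $dz'\in\omega_A$, the function $M$ has a positive lower bound on $X$.

For $H\in H^\infty(\Delta_{1/10}^k)$, let $\|H\|$ be the supremum norm. The linear map $H\mapsto\Tr(H\theta_j)\in\cO(P_1')$ has closed graph, so it is continuous. Hence
\begin{equation}\label{trace}
\Big|\sum_{p(a)=z'}\theta_j(a)H(a'')\Big|\le C\|H\|,\qquad z'\in P'\setminus\Sigma .
\end{equation}

We begin with sufficiency.

\begin{prop}\label{suff}
Suppose that $A\cap P$ satisfies $S_2$. Let $\nu=e^{-\phi}\lambda'$, where $\phi$ is plurisubharmonic on $X$, and assume $\nu\ge c\mu_A$. Then there is a neighborhood $B_0$ of $o$ such that the $L^2$ extension theorem holds for $(D,A,\nu)$, with one constant, for all pseudoconvex domains $D\subset B_0$.
\end{prop}

\begin{proof}
Let $\cH$ be the Hilbert space of holomorphic functions on $X$ that are square integrable for $\nu$.

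We first show that every $G\in\cH$ extends holomorphically to $P$. Since $\nu\ge c\mu_A$, each function $\Tr(G\theta_j)$ is square integrable on $P'\setminus\Sigma$, so it extends holomorphically to $P'$. Thus $G$ defines a section of the double dual of $p_*\cO_A$. The sheaf $p_*\cO_A$ is reflexive, because $A$ has pure dimension and satisfies $S_2$. As the trace pairing is perfect off $\Sigma$, it follows that $G\in\cO(A\cap P)$. Theorem B now extends $G$ to $P$.

Fix balls $B_0\Subset B_1\Subset P$ about $o$. The Fr\'echet space
$$\{(G,H)\in\cH\times\cO(P):H|_X=G\}$$
projects onto $\cH$. By the open mapping theorem, each $G\in\cH$ has an extension whose norm in $L^2(B_1)$ is at most $C\|G\|_\cH$. Let $TG$ be the holomorphic extension of $G|_{X\cap B_1}$ to $B_1$ of least $L^2$ norm. Then $T$ is linear, and
\begin{equation}\label{T}
|(TG)(z)|\le C\|G\|_\cH,\qquad z\in B_0 .
\end{equation}

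Now let $D\subset B_0$ be pseudoconvex, and let $\varphi$ and $f$ be given. Apply Theorem \ref{OT} with
$$Z=X\times D,\qquad g(a,z)=z-a\in\C^n,\qquad\psi(a,z)=\phi(a)+2\varphi(z).$$
Here $S$ is the diagonal copy of $X\cap D$, and we take $\eta=f\,dz'$. We obtain a holomorphic function $G$ on $X\times D$ with $G(a,a)=f(a)$ for $a\in X\cap D$ and
\begin{equation}\label{diag}
\int_D\|G(\cdot,z)\|_\cH^2\,e^{-2\varphi(z)}d\lambda_n(z)\le C\int_{A\cap D}|f|^2e^{-2\varphi}d\nu .
\end{equation}
The constant is independent of $D$, $\varphi$ and $f$.

Since $\varphi$ is locally bounded above, the mean value inequality in $z$ shows that $z\mapsto G(\cdot,z)$ is a locally bounded map $D\to\cH$. Its compositions with point evaluations are holomorphic, so the map is holomorphic. Therefore
$$F(z)=\big(TG(\cdot,z)\big)(z)$$
is holomorphic on $D$. For $z\in X\cap D$ we have $F(z)=G(z,z)=f(z)$, and so $F=f$ on $A\cap D$ by continuity. The estimate follows from \eqref{T} and \eqref{diag}.
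\end{proof}

For necessity, we first pass from weighted estimates on a fixed domain to unweighted estimates on small compact sets. Recall that $|s|^2\rho$ is locally finite.

\begin{lem}\label{loc}
Suppose that the $L^2$ extension theorem holds for $(B,A,\rho)$ with constant $C_0$, where $B\Subset\Omega$. Let $K\subset B$ be a polynomially convex compact set with interior $K^\circ$. Let $f=sf_1$, where $f_1$ is holomorphic on $A$ near $A\cap K$. Then there is $F\in\cO(K^\circ)$ with $F=f$ on $A\cap K^\circ$ and
$$\int_{K^\circ}|F|^2d\lambda_n\le C_0\int_{A\cap K}|f|^2d\rho .$$
\end{lem}

\begin{proof}
Extend $f_1$ to a small Stein neighborhood of $K$. By the Oka--Weil theorem, there are polynomials $Q_j$ converging to this extension uniformly on $K$.

Write $K=\bigcap_i\{|R_i|\le1\}$ with countably many polynomials $R_i$. For sufficiently small $\eps_i>0$, the sum $\psi=\sum_i\eps_i\max(\log|R_i|,0)$ is continuous and plurisubharmonic on $B$, and its zero set is $K$. By dominated convergence we can choose $t_j>0$ with
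$$\int_{A\cap B}|sQ_j|^2e^{-2t_j\psi}d\rho\le\int_{A\cap K}|sQ_j|^2d\rho+\frac1j .$$
Extend $sQ_j|_A$ using the weight $t_j\psi$. This weight vanishes on $K$, so a subsequence of the extensions converges on $K^\circ$ to a function with the required properties.
\end{proof}

The next proposition is the main step. Call an analytic disc $\beta$ in $P'\setminus\Sigma$ \emph{good} if it is an immersion and identifies only finitely many pairs of distinct points of $\overline\Delta$. Every analytic disc in $P'\setminus\Sigma$ has $q$ lifts to $X$.

\begin{prop}\label{disc}
Suppose that the $L^2$ extension theorem holds for $(B,A,\rho)$ with constant $C_0$, where $P\subset B\Subset\Omega$. Let $w\lambda'$ be the absolutely continuous part of $\rho|_X$. Then the following holds for $\lambda'$-almost every $a\in X$.

Let $\beta$ be a good disc with lifts $a_1,\dots,a_q$, where $a_1(0)=a$. Let $\ell_1$ be holomorphic near $\overline\Delta$, and let $\ell_2,\dots,\ell_q$ be holomorphic near $\partial\Delta$. Assume that
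\begin{equation}\label{ell}
\Big|\sum_{i=1}^q\ell_i(\zeta)H(a_i''(\zeta))\Big|\le\|H\|
\end{equation}
for all $\zeta$ in a neighborhood of $\partial\Delta$ and all $H\in H^\infty(\Delta_{1/10}^k)$. Then
$$|\ell_1(0)|^2\le C_1C_0\,w(a),$$
where $C_1$ depends only on $n$.
\end{prop}

\begin{proof}
By the differentiation theorem for measures, almost every $a\in X$ satisfies $s(a)\ne0$, $w(a)<\infty$ and
\begin{equation}\label{leb}
|\rho-w(a)\lambda'|\,(X\cap B_\eps(a))=o(\eps^{2d}).
\end{equation}
Fix such a point, and fix $\beta$ and the $\ell_i$.

\emph{Step 1: construction of a tube.}
The normal bundle of $\beta$ is trivial. Hence $\beta$ extends to a locally biholomorphic map
$$\beta(\zeta,t)=\beta(\zeta)+\sum_{j=1}^{d-1}t_jb_j(\zeta)$$
from a simply connected neighborhood of $\overline\Delta\times\{0\}$ in $\C\times\C^{d-1}$ to $P'\setminus\Sigma$. Let $J(\zeta,t)$ be its Jacobian determinant, and write its lifts as $a_i=(\beta,y_i,v_i)$. We omit $t$ from the notation when $t=0$.

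Let $N$ be a large prime. Then $\zeta_1^N\ne\zeta_2^N$ for each of the finitely many pairs identified by $\beta$. We can therefore choose $R\in[1/2,3/5]$ so that
$$\zeta\longmapsto(\beta(\zeta),\,y_1(\zeta)+R\zeta^N)$$
is injective on $\overline\Delta$. The map
$$\Phi(\zeta,t,\tau)=(\beta(\zeta,t),\,y_1(\zeta,t)+R\zeta^N+\tau)$$
has Jacobian determinant $J$. So it maps a neighborhood $V$ of $\overline\Delta\times\{(0,0)\}$ biholomorphically onto an open subset of $\C^{d+1}$. For small $\eps>0$, put
$$V_\eps=\{|\zeta|\le1,\ |t_j|\le\eps,\ |\tau|\le R\eps^N\},\qquad
K_\eps=\Phi(V_\eps)\times\overline\Delta_{1/2}^{\,k-1}\subset P .$$

By Theorem \ref{Wer}, the disc $\Phi(\overline\Delta\times\{(0,0)\})$ has a polynomially convex compact neighborhood $L\subset\Phi(V)$. The coordinates $\zeta,t_j,\tau$ are uniform limits of polynomials on $L$. For small $\eps$, the set $\Phi(V_\eps)$ is the subset of $L$ defined by the above bounds on these coordinates. Hence $K_\eps$ is polynomially convex.

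\emph{Step 2: an extension with small norm.}
In the coordinates $(\zeta,t,\tau,v)$ near $K_\eps$, the set $A$ is the disjoint union of the sheets
$$A_i=\{\tau=h_i(\zeta,t),\ v=v_i(\zeta,t)\},\qquad h_i=y_i-y_1-R\zeta^N .$$
As $h_1=-R\zeta^N$, the set $A_1\cap K_\eps$ is the polydisc $\{|\zeta|\le\eps,\ |t_j|\le\eps\}$ about $a$. Let $f=\zeta^{N-1}/J$ on $A_1$ and $f=0$ on the other sheets. On $A_1$ we have $\lambda'=|J|^2d\lambda(\zeta,t)$. Thus \eqref{leb} gives, as $\eps\to0$ with $N$ fixed,
$$\int_{A\cap K_\eps}|f|^2d\rho=(w(a)+o(1))\,\frac{\pi\eps^{2N}}N\,(\pi\eps^2)^{d-1}.$$

Since $s(a)\ne0$, Lemma \ref{loc} applies for small $\eps$ and gives an extension $F$. Write $\widetilde F=JF$ in the new coordinates, and put $F_0(\zeta,v)=\widetilde F(\zeta,0,0,v)$. Let $\|F_0\|_2$ be the $L^2$ norm on $\Delta\times\Delta_{1/2}^{k-1}$. The mean value inequality in $(t,\tau)$ gives
$$\pi R^2\eps^{2N}(\pi\eps^2)^{d-1}\|F_0\|_2^2\le\int_{K_\eps^\circ}|F|^2d\lambda_n .$$
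Consequently,
\begin{equation}\label{upper}
\|F_0\|_2^2\le\frac{4C_0}N\,(w(a)+o(1)).
\end{equation}

For $\zeta\in\Delta$ near a zero of $h_i$, we have $\widetilde F(\zeta,0,h_i(\zeta),v_i(\zeta))=\delta_{i1}\zeta^{N-1}$. Comparing with the value at $\tau=0$, we see that
\begin{equation}\label{div}
\frac{F_0(\zeta,v_i(\zeta))-\delta_{i1}\zeta^{N-1}}{h_i(\zeta)}\quad\text{is holomorphic on }\Delta .
\end{equation}

\emph{Step 3: a lower bound for the norm.}
Fix $r_0\in(0,1)$, independent of $N$, such that the $\ell_i$ are holomorphic and \eqref{ell} holds near $\{r_0\le|\zeta|\le1\}$. For $r_0\le r<1$, put
$$I_i=\frac1{2\pi\sqrt{-1}}\int_{|\zeta|=r}\ell_i(\zeta)\,\frac{F_0(\zeta,v_i(\zeta))}{h_i(\zeta)}\,d\zeta .$$
By \eqref{div}, these integrals do not depend on $r$, and $I_1=-\ell_1(0)/R$.

For $i\ge2$ take $r=r_0$. The function $y_i-y_1$ has no zeros, and $R\zeta^N\to0$ uniformly on this circle. So for large $N$,
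$$|I_2|+\dots+|I_q|\le C'\|F_0\|_2 ,$$
where $C'$ depends on $\beta$ and the $\ell_i$, but not on $N$ or $\eps$.

Now let $1-\frac1{10N}\le|\zeta|<1$, so that $|R\zeta^N|\ge9/20$. Apply \eqref{ell} to
$$H(y,v)=\frac{F_0(\zeta,v)}{y-y_1(\zeta)-R\zeta^N}.$$
On $\Delta_{1/10}^k$ the denominator has modulus at least $\frac9{20}-\frac1{10}-\frac1{20}=\frac3{10}$. Hence the sum of the $q$ integrands is at most $C\|F_0(\zeta,\cdot)\|_{L^2(\Delta_{1/2}^{k-1})}$ in modulus, where $C$ depends only on $n$. Average over $r\in[1-\frac1{10N},1)$ and use the Cauchy--Schwarz inequality. Since the corresponding annulus has area at most $\pi/(5N)$, we obtain
$$|I_1+\dots+I_q|\le C\sqrt N\,\|F_0\|_2 ,$$
again with $C$ depending only on $n$.

It follows that $|\ell_1(0)|\le(C\sqrt N+C')\|F_0\|_2$. Insert \eqref{upper}, let $\eps\to0$, and then let $N\to\infty$ through primes. The constant $C'$ disappears in the limit, and the proposition follows.
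\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
Proposition \ref{suff} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear.

Assume $(1)$, without the condition $S_2$, and choose $P$ inside the ball on which the theorem holds. Let $a$ be a point as in Proposition \ref{disc}. Let $\Gamma$ be an analytic disc in $X$ with $\Gamma(0)=a$ such that $\beta=p\circ\Gamma$ is good, and number the lifts so that $a_1=\Gamma$. Near $\partial\Delta$, define holomorphic functions
$$\theta_j^*(\zeta)=\overline{\theta_j(\Gamma(1/\bar\zeta))},\qquad M^*=\sum_j(\theta_j\circ\Gamma)\,\theta_j^* .$$
On $\partial\Delta$ we have $M^*=M\circ\Gamma$, which is positive and real analytic. So there is a holomorphic function $U$ without zeros near $\overline\Delta$ such that $|U|^2=M\circ\Gamma$ on $\partial\Delta$. The functions $u_j=U\theta_j^*/M^*$ satisfy $\sum_j|u_j|^2=1$ on $\partial\Delta$. Put
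$$\ell_i=c_0\sum_ju_j\cdot(\theta_j\circ a_i).$$
By \eqref{trace}, condition \eqref{ell} holds for a constant $c_0>0$ independent of $a$ and $\Gamma$. Moreover $\ell_1=c_0U$. Proposition \ref{disc} therefore gives
\begin{equation}\label{poisson}
w(a)\ge c\,|U(0)|^2=c\exp\Big(\frac1{2\pi}\int_{\partial\Delta}\log M\circ\Gamma\,|d\zeta|\Big),
\end{equation}
with $c>0$ independent of $a$ and $\Gamma$.

Suppose $d\ge2$. We claim that \eqref{poisson} holds for every analytic disc $\Gamma$ in $X$ centered at $a$. With $\beta=p\circ\Gamma$, the map
$$(\zeta_1,\zeta_2)\longmapsto\frac{\beta(\zeta_1)-\beta(\zeta_2)}{\zeta_1-\zeta_2}\in\C^d$$
is holomorphic near $\overline\Delta^2$ and equals the derivative of $\beta$ on the diagonal. By Sard's theorem, for almost every $b\in\C^d$ the point $-b$ is a regular value that is not attained on the diagonal. It then has finitely many preimages in $\overline\Delta^2$. For small such $b$, the disc $\beta(\zeta)+b\zeta$ is good. Its lift centered at $a$ tends to $\Gamma$ as $b\to0$, which proves the claim.

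Let $u=-\log M$. We have shown that $w\ge ce^{-\hat u}$ almost everywhere on $X$. Since $w$ is finite almost everywhere, Theorem \ref{Pol} shows that $\hat u$ is plurisubharmonic. The form $\nu=ce^{-\hat u}\lambda'$ satisfies $\rho\ge\nu\ge c\mu_A$. In local coordinates on $A_\reg$, write $\nu=e^{-\phi}d\lambda$. Then $\phi$ is plurisubharmonic off $p^{-1}(\Sigma)$, and it is locally bounded above because $\nu\ge c\mu_A$. So $\phi$ extends plurisubharmonically, and $(3)$ holds.

Suppose $d=1$. Taking for $\beta$ linear discs that shrink to $p(a)$, we get $w\ge cM$ almost everywhere. A general linear combination $\theta$ of the $\theta_j$ has the least possible order on every branch of $A$ at $o$. Hence $|\theta|^2$ is comparable to $M$ near $o$. A small multiple of $|\theta\,dz'|^2$ then satisfies $(3)$.

Finally, let $A$ be normal and let $\nu$ have nonnegative Ricci curvature. The function $\log(\mu_A/\nu)$ is plurisubharmonic on $A_\reg$. By the extension theorem of Grauert and Remmert \cite{GR}, it is bounded above near $o$. Thus $\nu\ge c\mu_A$ automatically.
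\hfill$\Box$

\begin{rem}\label{min}
The maximum of two plurisubharmonic functions is plurisubharmonic. So on an $S_2$ set, the minimum of two measures satisfying $(1)$ again satisfies $(1)$.

If $A$ is normal and $-lK_A$ has a local generator $\sigma$, then $(3)$ says that $\rho\ge c|\sigma|^{-2/l}$ near $o$. Indeed, $|\sigma|^{-2/l}$ is Ricci flat, and $\log(|\sigma|^{-2/l}/\nu)$ is bounded above by \cite{GR}.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{main2}.}
(a) We use the following standard criterion; see \cite[\S6]{EGZ}. A normal germ is of klt type if and only if, for some $l\ge1$, there is a nonzero holomorphic section $\sigma$ of $-lK_{A_\reg}$ near $o$ such that the volume form $|\sigma|^{-2/l}$ has finite mass. The corresponding divisor is $E=\frac1l\operatorname{div}\sigma$. Such a volume form has nonnegative Ricci curvature, so Theorem \ref{main1} proves the ``if'' part.

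Conversely, suppose that the theorem holds for $(B,A,\rho)$, where $B$ is a ball and $\rho$ is locally finite. We first prove that $A$ is normal at $o$, by a variant of Ohsawa's argument \cite{O05} recalled in \cite[Remark 2.1]{GL}.

Let $B_1$ be a ball with $B\Subset B_1\subset\Omega$. By Cartan's Theorem A, there is a universal denominator $h\in\cO(B_1)$ for $A$ that does not vanish identically on any component of $(A,o)$. By the same theorem, the weakly holomorphic germs at $o$ are generated by weakly holomorphic functions $u$ on $A\cap B_1$. For such $u$, the function $f=hu$ is holomorphic, and $|f|\le C|h|$ on $A\cap B$. Extend $f$ with the weight $\varphi=\log|h|$. The extension $F$ satisfies $F/h\in L^2(B)$, so $F/h$ is holomorphic. It agrees with $u$ on $A$ near $o$. Hence $A$ is normal at $o$, and in particular has pure dimension near $o$.

Theorem \ref{main1} now gives a form $\nu=e^{-\phi}\lambda'$ with finite mass and $\nu\ge c\mu_A$, where $\phi$ is plurisubharmonic on $X$. The function $\phi$ is bounded above, so it extends plurisubharmonically to a resolution $\pi:Y\to A\cap P$. Apply Theorem \ref{SOC} to the holomorphic form $\pi^*dz'$ along the compact fibre $\pi^{-1}(o)$. After shrinking $P'$, we find an integer $l\ge2$ with
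\begin{equation}\label{open}
\int_Xe^{-(1+1/l)\phi}\,d\lambda'<\infty .
\end{equation}

As in Demailly's approximation theorem, let $(g_j)$ be an orthonormal basis of the space of holomorphic functions on $X$ that are square integrable for $e^{-(l+1)\phi}\lambda'$. For $a\in X$ with $\phi(a)>-\infty$, apply Theorem \ref{OT} to the fibre of $p$ through $a$, with data $1$ at $a$ and $0$ at the other points. This gives
$$\sum_j|g_j(a)|^2\ge ce^{(l+1)\phi(a)} .$$
By \eqref{open}, the sections $\sigma_j=g_j(dz')^{-l}$ therefore satisfy
\begin{equation}\label{berg}
\int_X\Big(\sum_j|\sigma_j|^2\Big)^{-1/l}<\infty .
\end{equation}

Let $x$ be local coordinates on $A_\reg$, and write $dz'=J\,dx$. Since $\nu\ge c\mu_A$, the function $e^{-\phi}|J|^2$ has a positive lower bound locally. Hence, locally,
$$|g/J^l|^2\,d\lambda(x)\le C|g|^2e^{-(l+1)\phi}\lambda'$$
for every $g$ in the space. So the $\sigma_j$ extend holomorphically to $A_\reg\cap P$, and $\sum_j|\sigma_j|^2$ is locally bounded there.

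Let $\xi_j$ be independent standard complex Gaussian variables. The series $\sigma=\sum_j\xi_j\sigma_j$ converges in mean square in $L^2_{\mathrm{loc}}(A_\reg\cap P)$, and its sum is almost surely holomorphic. At each point $\sigma$ is Gaussian with variance $\sum_j|\sigma_j|^2$. Thus
$$\mathbb E\,|\sigma|^{-2/l}=\mathbb E\,|\xi_1|^{-2/l}\cdot\Big(\sum_j|\sigma_j|^2\Big)^{-1/l},$$
and $\mathbb E|\xi_1|^{-2/l}$ is finite because $l\ge2$. By \eqref{berg} and Fubini's theorem, $|\sigma|^{-2/l}$ almost surely has finite mass. So $(A,o)$ is of klt type.

(b) At a regular point we can take $\rho=dV_A$. Conversely, suppose that the theorem holds for a locally finite measure $\rho$ and that $o$ is singular. By (a), $A$ has pure dimension near $o$. We have $q\ge2$, since otherwise $A$ would be a graph over $P'$.

Let $a$ be as in Proposition \ref{disc}, with $p(a)\neq0$, and let $\beta$ be a sufficiently small linear disc centered at $p(a)$. The bound $|z''|\le C|z'|$ and the Cauchy estimates give
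$$|H(a_1''(\zeta))-H(a_2''(\zeta))|\le C|p(a)|\,\|H\| .$$
So \eqref{ell} holds with $\ell_1=-\ell_2=(C|p(a)|)^{-1}$ and the other $\ell_i$ equal to zero. Hence $w\ge c|z'|^{-2}$ almost everywhere on $X$. For small $r$ it follows that
$$\rho(A\cap B_r(0))\ge c\int_{|z'|<cr}|z'|^{-2}d\lambda_d\ge c'r^{2d-2}.$$
This proves the equivalence.

Finally, suppose $\rho=w_0\,dV_A$ with $w_0\in L^d_{\mathrm{loc}}(dV_A)$. If the theorem holds for $\rho$, then $A$ has pure dimension near $o$ by (a), and $A\cap B_r(0)$ has volume $O(r^{2d})$. H\"older's inequality gives
$$\rho(A\cap B_r(0))\le C\|w_0\|_{L^d(A\cap B_r(0))}\,r^{2d-2}=o(r^{2d-2}),$$
so $o$ is regular.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
If $\omega_A$ is generated by one form $\omega$, then $\mu_A$ is comparable to the Ricci flat form $|\omega|^2$, and Theorem \ref{main1} applies.

Conversely, suppose the theorem holds for $\mu_A$. Theorem \ref{main1} gives a form $\nu$ with nonnegative Ricci curvature such that $u=\log(\mu_A/\nu)$ is bounded near $o$. Choose a resolution $\pi:Y\to A$ on which the map $\Theta=[\omega_1:\dots:\omega_m]$ is holomorphic. The function $u\circ\pi$ extends to a bounded plurisubharmonic function on $Y$.

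Locally on $Y$, write $\Theta=[h_1:\dots:h_m]$ with no common zeros. The function $u\circ\pi-\log\sum_j|h_j|^2$ is locally bounded and is plurisubharmonic off an analytic set, so it is plurisubharmonic. The fibre $\pi^{-1}(o)$ is compact, and it is connected because $A$ is normal. Hence $u\circ\pi$ is constant on it, and $-\log\sum_j|h_j|^2$ is plurisubharmonic along it. This forces $\Theta$ to be constant on the fibre.

After renumbering, all the quotients $\omega_j/\omega_1$ are therefore bounded near $o$. They are holomorphic by normality, so $\omega_1$ generates $\omega_A$ at $o$.
\hfill$\Box$

\begin{rem}\label{planes}
Let $A=(\C^2\times\{0\})\cup(\{0\}\times\C^2)\subset\C^4$, which is not $S_2$. Here $\mu_A$ is comparable to the flat form $dV_A$. So $dV_A$ satisfies condition $(3)$ of Theorem \ref{main1}, but it does not satisfy $(1)$, by Theorem \ref{main2}.

In fact there is no smallest admissible measure on this set. For $j=1,2$, let $\rho_j$ be $|z_j|^{-2}dV_A$ on the first plane and $|z_{j+2}|^{-2}dV_A$ on the second. Given $f$, use Theorem \ref{OT} to extend $f/z_j$ from the first plane to a function $G_1$, and $f/z_{j+2}$ from the second plane to a function $G_2$. Then $z_jG_1+z_{j+2}G_2$ extends $f$, so the theorem holds for $\rho_j$. However, $\min(\rho_1,\rho_2)$ is locally finite, so the theorem fails for it by Theorem \ref{main2}(a).
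\end{rem}

\end{document}
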